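\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\als}{\alpha_s}
\newcommand{\alt}{\alpha_t}
\newcommand{\ord}[1]{\ensuremath{\mathcal O(#1)}}
\newcommand{\DRbar}{\ensuremath{\overline{\rm DR}}}
\newcommand{\MSbar}{\ensuremath{\overline{\rm MS}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cM}{\mathcal M}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Momentum-dependent three-loop QCD corrections\\[.4em]
to the neutral Higgs-boson masses in the MSSM}\\[1.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The momentum-dependent QCD corrections to the masses of the CP-even MSSM Higgs bosons are extended from two to three loops. For the light boson they are of \ord{M_Z^2\alt\als^n}, and they must be combined with D-term diagrams and gauge-boson self-energies of the same order. We derive a formula for the complete sum, valid to all orders in $\als$ and for arbitrary squark and gluino masses. It uses an on-shell scheme in which $\cos2\beta$ is fixed by the sneutrino--selectron mass splitting. For heavy squarks and gluino, with equal left- and right-handed soft masses, the superpartners drop out of this sum up to power corrections. The complete three-loop term then follows from published QCD results, and it lowers $M_h$ by about 20~MeV. For the heavy boson we obtain the momentum-dependent \ord{\alt\als^2} correction, for masses below those of the squarks and the gluino. If the \DRbar\ value of $\tan\beta$ is used as input, one three-loop constant in $M_h$, free of large logarithms, remains undetermined.
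\end{abstract}

\section{Introduction}

The mass of the Higgs boson found at the LHC~\cite{discovery} has been measured to about one part in a thousand. A future $e^+e^-$ collider should reduce the error to a few tens of MeV or less. In the Minimal Supersymmetric Standard Model (MSSM) the masses $M_h$ and $M_H$ of the two CP-even Higgs bosons are calculable, so this measurement constrains the model as far as the higher-order corrections are under control. The largest corrections involve the top Yukawa coupling, $\alt=h_t^2/(4\pi)$, and the strong coupling $\als$. They are reviewed in Ref.~\cite{review}.

At vanishing external momentum and vanishing electroweak gauge couplings (the gaugeless limit), the \ord{\alt\als^2} three-loop corrections are known~\cite{H3m,Reyes}. They have been combined with a resummation of logarithms~\cite{N3LL}. The dependence on the external momentum is known only through two loops. After a calculation in the \DRbar\ scheme~\cite{Martin04}, Borowka, Hahn, Heinemeyer, Heinrich and Hollik obtained the \ord{\alt\als} terms in a mixed on-shell/\DRbar\ scheme~\cite{BHHHH}. They found shifts in $M_h$ of up to several hundred MeV. The two-loop QCD corrections that involve the electroweak gauge couplings were added in Refs.~\cite{DDS,BPW} and, for heavy superpartners, in Ref.~\cite{BDPS}. It has also become clear that the momentum-dependent terms of the gaugeless self-energies, taken alone, depend on the renormalization of the Higgs fields~\cite{DDS,BHHHH2,DP}. Their effect beyond two loops was estimated in Ref.~\cite{BHHHH2} to reach several hundred MeV. In the Standard Model (SM) the three-loop QCD corrections with momentum dependence are available~\cite{Martin22}. We know of no corresponding result in the MSSM.

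The obstacle is that the squark and gluino contributions to the Higgs kinetic terms have not been computed at three loops. In this paper we show that they are not needed when the Higgs masses are expressed through other observables. We obtain three results.
\begin{enumerate}
\item Eq.~\eqref{master} gives all corrections to $M_h^2$ of \ord{M_Z^2\alt\als^n}, for every $n$ and arbitrary squark and gluino masses.
\item For heavy squarks and gluino this formula reduces to Eq.~\eqref{heavyh}. For left--right symmetric soft masses it gives the complete three-loop term, Eq.~\eqref{resulth}.
\item Eqs.~\eqref{heavyH} and \eqref{resultH} give the momentum-dependent three-loop correction to $M_H^2$, for $M_A$ below the squark and gluino masses.
\end{enumerate}

Several ingredients come from earlier work. A definition of $\tan\beta$ through the slepton mass splitting was discussed at the one-loop leading-logarithmic level by Haber and Hempfling~\cite{HH}, who attribute it to still earlier work. The one-loop corrections to the splitting were computed by Yamada~\cite{Yamada}. A cancellation of heavy-particle contributions between the pole condition and the renormalization of the vacuum expectation value was observed in the gaugeless limit in Ref.~\cite{Bahl}. The three-loop QCD functions are taken from Refs.~\cite{rho,KS,CKS,CHS}, and we evaluate no new three-loop integral. What is new is the all-order cancellation in the terms proportional to $M_Z^2$, and the three-loop mass formulae.

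Section~2 contains the derivation, Sect.~3 the explicit results and checks, and Sect.~4 the conclusions. The relation to the \DRbar\ scheme is given in the Appendix.

\section{Calculation}

\subsection{The Higgs-boson sector and the counting of orders}

We take real parameters and neglect all Yukawa couplings except $h_t$. The neutral components of the two doublets are
\begin{equation}
\mathcal H_1^0=\tfrac1{\sqrt2}(v\cos\beta+\phi_1-i\chi_1),\qquad
\mathcal H_2^0=\tfrac1{\sqrt2}(v\sin\beta+\phi_2+i\chi_2),
\end{equation}
with $v\simeq246$~GeV. Here $v$ and $\beta$ denote the minimum of the loop-corrected potential, so that tadpole diagrams are absent. We rotate the doublets by $\beta$ into a doublet $\Phi$, which carries the vacuum expectation value, and a doublet $\Phi'$, which does not. Their CP-even components are
\begin{equation}
h_0=\cos\beta\,\phi_1+\sin\beta\,\phi_2,\qquad
H_0=-\sin\beta\,\phi_1+\cos\beta\,\phi_2 .
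\end{equation}
The CP-odd boson $A$ belongs to $\Phi'$. In this basis, labelled by $a,b=h,H$,
\begin{equation}
\cM^2_{\rm tree}=\begin{pmatrix}
M_Z^2\cos^22\beta&-\tfrac12M_Z^2\sin4\beta\\
-\tfrac12M_Z^2\sin4\beta&M_A^2+M_Z^2\sin^22\beta\end{pmatrix}.
\label{tree}
\end{equation}
Let $\cM^2$ be the matrix of second derivatives of the loop-corrected potential. With the self-energies $\Sigma_{ab}$ in the sign convention of Ref.~\cite{BHHHH}, the pole condition is
\begin{equation}
\det\big[p^2\big(1+z(p^2)\big)-\cM^2\big]=0,\qquad
z_{ab}(p^2)=\frac{\Sigma_{ab}(p^2)-\Sigma_{ab}(0)}{p^2}.
\label{pole}
\end{equation}
The masses are given by the real parts of the solutions. The function $z_{AA}$ is defined in the same way.

To identify all contributions of a given order, write $h_t$ and the gauge couplings $g,g'$ as masses divided by $v$, and keep all masses and $\als$ fixed. After rescaling every colourless field $\varphi$ by $v$, the action reads
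\begin{equation}
S=v^2S_0[\varphi]+S_c[\psi,\varphi]+v^{-2}S_4[\psi].
\end{equation}
Here $\psi$ stands for the coloured fields, and $S_4$ contains the four-squark couplings proportional to $h_t^2$, $g^2$ and $g'^2$. Each colourless propagator carries a factor $v^{-2}$. The effective action is therefore
\begin{equation}
\Gamma[\varphi]=v^2S_0[\varphi]+\Gamma_1[\varphi]+\Gamma_c[\varphi]+\ord{v^{-2}}.
\label{Gamma}
\end{equation}
The term $\Gamma_1$ collects the one-loop diagrams with colourless particles. It is independent of $h_t$ and $\als$ and belongs to the known one-loop result, so we do not display it further. The term $\Gamma_c$ is the effective action of softly broken supersymmetric QCD in the background $\varphi$, to all orders in $\als$.

We work to first order in $\Gamma_c$ and expand in $M_Z^2$ at fixed $s_w^2=1-M_W^2/M_Z^2$, assuming $M_Z\ll M_A$. The terms independent of $M_Z$ are those usually called \ord{\alt\als^n}. We call the terms linear in $M_Z^2$ \ord{M_Z^2\alt\als^n}. In $M_h^2$ they have four sources: the slope of $\Sigma_{hh}$, the D-term couplings of the squarks, the gauge-boson self-energies, and $h_0$--$H_0$ mixing. Terms of order $M_Z^4$ lie beyond the accuracy that we claim. As in Ref.~\cite{BHHHH}, we nevertheless keep the full argument of $z_{hh}(p^2)$.

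\subsection{The squark sector and the D-terms}

In the gaugeless limit a constant neutral Higgs background enters $S_c$ only through $m_t=h_tv\sin\beta/\sqrt2$ and the stop mass matrix
\begin{equation}
\begin{pmatrix}m_Q^2+m_t^2&m_tX_t\\ m_tX_t&m_U^2+m_t^2\end{pmatrix},
\qquad X_t=A_t-\mu\cot\beta .
\end{equation}
Let $V_c$ be the vacuum energy density of the coloured sector in this background. We define
\begin{equation}
\sigma_3=\sum_fT_f^3\,\frac{\partial V_c}{\partial m_f^2},\qquad
\sigma_Q=\sum_fQ_f\,\frac{\partial V_c}{\partial m_f^2}.
\label{sigma}
\end{equation}
The sums run over the scalar components $f$ of all quark and antiquark chiral multiplets, with soft masses $m_f^2$ varied independently. Thus $\tilde t_L$ has $Q_f=2/3$ and $\tilde t_R^*$ has $Q_f=-2/3$. Since $\partial V_c/\partial m_f^2=\langle|f|^2\rangle$, these are the squark contributions to the expectation values of the D-terms.

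The neutral part of the D-term potential is
\begin{equation}
V_D=\tfrac12g^2(J^3)^2+\tfrac12g'^2(J^Y)^2,\qquad
J^3=\sum T^3|\phi|^2,\quad J^Y=\sum(Q-T^3)|\phi|^2 ,
\end{equation}
summed over all scalars. The charged D-terms have no expectation value and do not contribute below. The Higgs background gives $J^3=-J^Y=j$, with $j=\tfrac14v^2\cos2\beta$. It shifts each $m_f^2$ by $j\,(G^2T_f^3-g'^2Q_f)$, where $G^2=g^2+g'^2$. Along the ray of fixed $\beta$ the potential is therefore
\begin{equation}
U(v)=\tfrac12m^2v^2+\tfrac12G^2j^2+V_c+j\,(G^2\sigma_3-g'^2\sigma_Q),
\label{U}
\end{equation}
up to terms of order $M_Z^4$. Here $m^2$ is the tree-level mass parameter of $\Phi$.

The same quantity $\sigma_3$ appears in the slepton masses. Slepton bilinears enter $S_c$ only through $V_D$. Their self-energy from $\Gamma_c$ is thus independent of the momentum, and its hypercharge part is the same for both members of a doublet. Hence the pole masses obey
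\begin{equation}
m_{\tilde\nu}^2-m_{\tilde e_L}^2=g^2(j+\sigma_3),
\label{slepton}
\end{equation}
whatever the size of the slepton masses.

Finally, let $z_W$ and $z_Z$ be the relative corrections from $\Gamma_c$ to the squared gauge-boson masses at zero momentum,
\begin{equation}
M_W^2=\tfrac14g^2v^2(1+z_W),\qquad M_Z^2=\tfrac14G^2v^2(1+z_Z).
\label{MWZ}
\end{equation}
Evaluating these self-energies on shell instead changes $M_h^2$ only at order $M_Z^4$.

\subsection{The light Higgs-boson mass to all orders in $\als$}

As the on-shell replacement of $\cos2\beta$ we use the observable
\begin{equation}
C\equiv\frac{m_{\tilde\nu}^2-m_{\tilde e_L}^2}{M_W^2}
=\cos2\beta\,(1-z_W)+\frac{4\sigma_3}{v^2}.
\label{C}
\end{equation}
The second form follows from Eqs.~\eqref{slepton} and \eqref{MWZ}. Inside loop corrections any definition of $\beta$ may be used, since the difference is of higher order in $\Gamma_c$.

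At the minimum, $\cM^2_{hh}=U''-U'/v$. Introduce
\begin{equation}
\theta=v^2\frac{\partial}{\partial v^2}=m_t^2\frac{\partial}{\partial m_t^2},
\end{equation}
taken at fixed $X_t$ and fixed \DRbar\ soft masses and $\als$. Then $U''-U'/v=4\theta(\theta-1)U/v^2$. Because $j\propto v^2$, we have $\theta(\theta-1)(j\sigma)=j\,\theta(\theta+1)\sigma$. Eq.~\eqref{U} gives
\begin{equation}
\cM^2_{hh}=\tfrac14G^2v^2\cos^22\beta+\Delta_{hh}
+\cos2\beta\;\theta(\theta+1)\,(G^2\sigma_3-g'^2\sigma_Q),
\label{Mhh}
\end{equation}
where $\Delta_{hh}=4\theta(\theta-1)V_c/v^2$ is the gaugeless zero-momentum correction. Let $\Delta_{hH}$ be the corresponding correction to the off-diagonal element.

In the light solution of Eq.~\eqref{pole}, mixing contributes $-(\cM^2_{hH}-p^2z_{hH})^2/M_A^2$, up to terms of higher order. By Eq.~\eqref{tree}, the only part of this that is linear in both $\Gamma_c$ and $M_Z^2$ is $M_Z^2\sin4\beta\,\Delta_{hH}/M_A^2$. The product of $z_{hH}$ with the tree-level mixing is of order $M_Z^4$, because $p^2=\ord{M_Z^2}$. Thus
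\begin{equation}
M_h^2=\cM^2_{hh}-m_h^2\re z_{hh}(m_h^2)+\frac{M_Z^2\sin4\beta}{M_A^2}\,\Delta_{hH},
\qquad m_h^2=M_Z^2C^2 .
\label{Mh1}
\end{equation}
Eqs.~\eqref{MWZ} and \eqref{C} express the first term of Eq.~\eqref{Mhh} through observables,
\begin{equation}
\tfrac14G^2v^2\cos^22\beta=M_Z^2C^2(1+2z_W-z_Z)-\frac{8M_Z^2C}{v^2}\,\sigma_3 .
\label{treeOS}
\end{equation}
We insert Eqs.~\eqref{Mhh} and \eqref{treeOS} into Eq.~\eqref{Mh1} and use $\theta(\theta+1)-2=(\theta-1)(\theta+2)$. The result is
\begin{equation}
\boxed{\begin{aligned}
M_h^2={}&M_Z^2C^2\big[1+\Delta\rho+\delta(m_h^2)\big]+\Delta_0\\
&+\frac{4M_Z^2C}{v^2}\Big[(\theta-1)(\theta+2)\,\sigma_3-s_w^2\,\theta(\theta+1)\,\sigma_Q\Big],
\end{aligned}}
\label{master}
\end{equation}
with
\begin{equation}
\Delta\rho=z_W-z_Z,\qquad \delta(p^2)=z_W-\re z_{hh}(p^2),\qquad
\Delta_0=\Delta_{hh}+\frac{M_Z^2\sin4\beta}{M_A^2}\Delta_{hH}.
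\end{equation}
Eq.~\eqref{master} contains all terms of \ord{\alt\als^n} and \ord{M_Z^2\alt\als^n}, for every $n$. No assumption on the squark and gluino masses has been made. The quantity $\Delta_0$ involves only the gaugeless zero-momentum self-energies, which are known through three loops~\cite{H3m,Reyes}. Each term is separately finite and independent of the Higgs-field renormalization, as shown in the Appendix.

\subsection{The heavy Higgs-boson mass}

For $M_H$ the external momentum matters already in the gaugeless limit, to which we restrict ourselves here. In this limit $H$ and $A$ are degenerate at tree level, and their mixing with $\Phi$ enters only at second order in $\Gamma_c$. Subtracting the two pole conditions gives
\begin{gather}
M_H^2=M_A^2+(\cM^2_{HH}-\cM^2_{AA})+\Delta M_H^2,\nonumber\\
\Delta M_H^2=-M_A^2\re\big[z_{HH}(M_A^2)-z_{AA}(M_A^2)\big].
\label{MH}
\end{gather}
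The term in round brackets is the zero-momentum result of Ref.~\cite{H3m}. The remainder $\Delta M_H^2$ is of the same order, \ord{\alt\als^n}, and has so far been known for $n\le1$.

\subsection{Heavy squarks and gluino}

Now let the squark and gluino masses be of order $M_S\gg m_t$, with $|A_t|,|\mu|\lesssim M_S$. For $M_H$ we also require $M_A\ll M_S$. By the large-mass expansion~\cite{Smirnov}, $\Gamma_c$ is reproduced, order by order in $\als$, by six-flavour QCD with additional local operators. These operators respect the electroweak gauge symmetry of the background. The $\epsilon$-scalars of dimensional reduction can be given a large mass and removed together with the superpartners~\cite{H3m}, so the light theory is ordinary QCD.

We treat the electroweak auxiliary fields $D^I$ and $D_Y$, which shift the squark masses, as backgrounds of dimension two. With $\Phi_a=\Phi,\Phi'$, the relevant operators up to dimension four are
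\begin{align}
\mathcal L={}&\mathcal L_{\rm QCD}
-\Big[\frac{\sqrt2\,\bar m_t}{v}\,\bar q_L(\tilde\Phi+\xi\tilde\Phi')\,t_R+{\rm h.c.}\Big]
+\sum_{a,b}Z_{ab}\,(\nabla_\mu\Phi_a)^\dagger\nabla^\mu\Phi_b\nonumber\\
&-\sum_{a,b}\Phi_a^\dagger\big(K_{ab}D^IT^I+K'_{ab}D_Y\big)\Phi_b+\dots
\label{EFT}
\end{align}
Here $\bar m_t$ is the \MSbar\ top mass and $\nabla_\mu$ is the electroweak covariant derivative, which also acts on the quarks in $\mathcal L_{\rm QCD}$. The dots stand for the Higgs potential and for terms without Higgs fields or coloured fields. No gauge-invariant operator of dimension five exists, so the omitted operators are suppressed by $1/M_S^2$. Four statements follow, each valid to all orders in $\als$.

\medskip\noindent
(i) \emph{The kinetic coefficients cancel.} The coefficient $Z_{\Phi\Phi}$ contributes the same amount to $z_W$, $z_Z$ and $z_{hh}$. Likewise $Z_{\Phi'\Phi'}$ contributes equally to $z_{HH}$ and $z_{AA}$. Hence $\Delta\rho$ and $\delta$ take their SM values, and $z_{HH}-z_{AA}$ is a pure QCD quantity multiplied by $\xi^2$.

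\medskip\noindent
(ii) \emph{The isospin D-term cancels.} The light coloured fields form no gauge-invariant operator of dimension two. The auxiliary fields therefore couple only to Higgs bilinears and, in the case of $D_Y$, to a constant. It follows that
\begin{equation}
\sigma_3=s_3\,m_t^2,\qquad \sigma_Q=\sigma_Q|_{m_t=0}+s_Q\,m_t^2,
\end{equation}
where $s_3$ and $s_Q$ do not depend on $m_t$, not even logarithmically. Thus $(\theta-1)\sigma_3=0$ and $\theta(\theta+1)\sigma_Q=2s_Qm_t^2$.

\medskip\noindent
(iii) \emph{$\sigma_Q$ vanishes for left--right symmetric soft masses.} Exchange the quark and antiquark multiplets of every flavour, and replace the gluon multiplet $V$ by $-V^T$. This leaves the gauge interactions, the gluino mass, $m_t$ and $m_tX_t$ unchanged, and it interchanges the left- and right-handed soft masses. If these are equal for each flavour, the exchange is a symmetry. The operator $\sum_fQ_f|f|^2$ is odd under it, so $\sigma_Q=0$. This argument does not need heavy squarks.

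\medskip\noindent
(iv) \emph{$\xi$ follows from the decoupling of the top mass.} The Yukawa operator is linear in the Higgs fields. At linear order these enter $S_c$ only through $h_t\mathcal H_2^0$ and $h_t(A_t\mathcal H_2^0-\mu\mathcal H_1^{0*})$. Hence $\bar m_t=\zeta m_t$ with $\zeta=\zeta_0+\zeta_1X_t$, where $\zeta_{0}$ and $\zeta_1$ are independent of $X_t$. Differentiating $\zeta m_t$ along $H_0$ and along $h_0$ and taking the ratio gives
\begin{equation}
\xi=\cot\beta+\frac{\mu}{\sin^2\beta}\,\frac{\partial\ln\zeta}{\partial X_t}.
\label{xi}
\end{equation}
The constant $\zeta$ is known through two loops~\cite{zeta}, which suffices for $M_H$ at three loops. For a common mass $M_S$, $\xi=\cot\beta-\als\mu/(3\pi M_S\sin^2\beta)+\ord{\als^2}$.

\medskip
It remains to write down the QCD parts. Let $M_t$ be the top pole mass and $x_t=G_FM_t^2/(8\sqrt2\pi^2)$. Define $P^s$ and $P^p$ by
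\begin{equation}
\frac{3M_t^2}{16\pi^2}\,p^2P^{s,p}(p^2)=i\!\int\! d^4x\,e^{ipx}\langle T\,O^{s,p}(x)O^{s,p}(0)\rangle,
\end{equation}
with $O^s=\bar m_t\,\bar tt$ and $O^p=\bar m_t\,\bar t\,i\gamma_5t$. Two subtractions are made, so that $P^{s,p}(0)=0$. The QCD parts of $z_{hh}$ and of $z_{HH}/\xi^2$ are both $z^s(p^2)=z^s(0)+3x_tP^s(p^2)$. That of $z_{AA}/\xi^2$ is $z^p(p^2)=z^p(0)+3x_tP^p(p^2)$.

The function $z^p$ is also the QCD correction to the kinetic term of the neutral Goldstone boson. Gauge invariance ties this term to the $Z$ mass term, so $z^p(0)$ equals the QCD part of $z_Z$. In the notation of Ref.~\cite{KS}, $\delta(0)=2\delta_u$. Therefore $z^s(0)-z^p(0)=\Delta\rho-2\delta_u$, and Eqs.~\eqref{master} and \eqref{MH} become
\begin{align}
M_h^2&=M_Z^2C^2\big[1+\Delta\rho+2\delta_u-3x_t\re P^s(m_h^2)\big]+\Delta_0
-8s_w^2M_Z^2C\,\frac{s_Qm_t^2}{v^2},
\label{heavyh}\\
\Delta M_H^2&=\xi^2M_A^2\Big\{2\delta_u-\Delta\rho-3x_t\re\big[P^s(M_A^2)-P^p(M_A^2)\big]\Big\}.
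\label{heavyH}
\end{align}
Up to logarithms, the neglected power corrections are of order $x_tM_Z^2M_t^2/M_S^2$ in Eq.~\eqref{heavyh} and $x_tM_t^2\max(M_t^2,M_A^2)/M_S^2$ in Eq.~\eqref{heavyH}.

By (iii), $s_Q=0$ for left--right symmetric soft masses. This is the choice made for the stops in Ref.~\cite{BHHHH}, and it is commonly made for all squarks. For other spectra, $s_Q$ is a derivative of the vacuum energy, Eq.~\eqref{sigma}, and involves no external momentum. It is fixed at three loops by the general effective potential of Ref.~\cite{Martin23}. We do not carry out that differentiation.

\subsection{The QCD functions}

We write $a=\als^{(6)}(M_t)/\pi$. The results of Refs.~\cite{rho,KS}, as given in Eqs.~(1) and (5) of Ref.~\cite{KS}, are
\begin{align}
\Delta\rho&=3x_t\,\big(1-2.859912\,a-14.594028\,a^2\big),\nonumber\\
2\delta_u&=7x_t\,\big(1-1.797105\,a-16.200847\,a^2\big).
\label{rhodu}
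\end{align}
The three-loop functions $P^{s,p}$ are known for all momenta from expansions and Pad\'e approximants~\cite{CKS,CHS,MM}. With $r=p^2/(4M_t^2)$ and $\ell=\ln(-p^2/M_t^2-i0)$, we need
\begin{equation}
P^s=\sum_{n\ge1}c_nr^n\quad(|r|<1),\qquad
P^s-P^p=d+\frac1r\sum_{k=0}^3e_k\ell^k+\ord{r^{-2}}\quad(|r|\gg1).
\end{equation}
Table~\ref{tab} lists the three-loop coefficients.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lr|rrr|r|rrrr}
colour&weight&$c_1$&$c_2$&$c_3$&$d$&$e_0$&$e_1$&$e_2$&$e_3$\\\hline
$C_F^2$&16/9&0.03484&1.42576&1.52607&0.9725&$-0.4455$&$-3.1967$&$-9.3750$&3.0000\\
$C_AC_F$&4&$-2.51105$&0.89546&0.99889&$-10.6207$&28.3790&6.2862&$-10.4583$&0.9167\\
$C_FTn_l$&10/3&0.88148&$-0.35912$&$-0.40023$&4.5821&$-20.4159$&2.9838&3.1667&$-0.3333$\\
$C_FT$&2/3&0.71856&0.19112&0.07144&1.4033&17.7353&$-10.7554$&3.1667&$-0.3333$\\
singlet&2/3&2.35268&0.82280&0.36598&2.0045&22.4093&$-6$&0&0
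\end{tabular}
\caption{Coefficients of $a^2$, with $n_l=5$ and renormalization scale $M_t$. The first four rows follow from Tables~1 and~2 of Ref.~\cite{CKS}. The last row follows from Sect.~III of Ref.~\cite{CHS}, with the constants $K^{s,p}$ of that paper removed so that $P^{s,p}(0)=0$. The singlet entries of $c_{1,2,3}$ contain in addition $-\frac49\ell$, $-\frac{28}{135}\ell$ and $-\frac{1543}{14175}\ell$.}
\label{tab}
\end{table}

Summing the rows with their weights, and adding the lower orders from Ref.~\cite{CKS}, we find
\begin{align}
P^s={}&r\,\Big[\tfrac45+0.60247\,a-\big(4.9965+\tfrac8{27}\ell\big)a^2\Big]\nonumber\\
&+r^2\Big[\tfrac8{35}+1.03535\,a+\big(5.5954-\tfrac{56}{405}\ell\big)a^2\Big]\nonumber\\
&+r^3\Big[\tfrac{32}{315}+0.69536\,a+\big(5.6661-0.0726\,\ell\big)a^2\Big]+\ord{r^4},
\label{Plow}\\[.5em]
P^s-P^p={}&\tfrac43-\tfrac43a-23.208\,a^2
+\frac1r\Big[2\ell-4+\big(-4\ell^2+8\ell+6.950\big)a\nonumber\\
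&\qquad+\big(\tfrac{23}3\ell^3-\tfrac{275}6\ell^2+18.24\,\ell+71.43\big)a^2\Big]+\ord{r^{-2}}.
\label{Phigh}
\end{align}

\section{Numerical results}

All numbers below are obtained by inserting $M_t=173.2$~GeV, $\als(M_t)=0.108$, $M_Z=91.19$~GeV and $M_h=125.1$~GeV into the formulae. This gives $x_t=3.134\times10^{-3}$ and $a=0.03438$.

\subsection{The light Higgs boson}

For heavy, left--right symmetric squarks and a heavy gluino, Eqs.~\eqref{heavyh} and \eqref{rhodu} yield
\begin{equation}
\boxed{M_h^2=M_Z^2C^2\Big\{1+x_t\big[10-21.1595\,a-157.188\,a^2-3\re P^s(m_h^2)\big]\Big\}+\Delta_0}
\label{resulth}
\end{equation}
with $P^s$ from Eq.~\eqref{Plow}. Together with the mixing term in $\Delta_0$, this is the complete three-loop correction of \ord{M_Z^2\alt\als^2} at leading power. Outside $\Delta_0$ it does not depend on $X_t$ or on the squark and gluino masses. For $C^2=1$ the one-, two- and three-loop terms in the curly bracket shift $M_h$ by
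\begin{equation}
+1.02\ {\rm GeV},\qquad -76\ {\rm MeV},\qquad -19\ {\rm MeV}.
\end{equation}
In a practical calculation the first two orders can be taken from Eq.~\eqref{master} with their exact mass dependence, so that the expansion in $1/M_S$ affects only the last one.

Ref.~\cite{BHHHH} evaluates the self-energies at the loop-corrected mass. The same step can be taken here without a dependence on the field renormalization. The pole condition divides $\Delta_{hh}$ by $1+z_{hh}$. Since $\Delta_{hh}\propto1/v^2=\sqrt2G_F(1+z_W)$, the two factors combine to $1+\delta$ when $G_F$ is the input. The correction then becomes $M_Z^2C^2\Delta\rho+M_h^2\,\delta(M_h^2)$. Its three-loop part is
\begin{equation}
-x_ta^2\big(111.9\,M_h^2+43.8\,M_Z^2C^2\big),
\end{equation}
which shifts $M_h$ by $-(26+5C^2)$~MeV. The terms added in this step are only a subset of \ord{\alt^2\als^2}, and we do not claim completeness at that order.

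The two-loop shift of Ref.~\cite{BHHHH} grows logarithmically with the gluino mass. Eq.~\eqref{heavyh} shows that, for left--right symmetric soft masses and at leading power, no such growth occurs outside $\Delta_0$ in the relation between $M_h$ and $C$, at any order in $\als$. This agrees with the two-loop analyses of Refs.~\cite{DDS,BHHHH2,DP}, which connect the size of the shift with the renormalization prescription.

\subsection{The heavy Higgs boson}

Eq.~\eqref{heavyH} holds for any ratio $M_A/M_t$, with
\begin{equation}
2\delta_u-\Delta\rho=x_t\,(4-4a-69.624\,a^2).
\label{diff}
\end{equation}
The exception is the immediate vicinity of $M_A=2M_t$, where Coulomb singularities invalidate any fixed-order result. For $M_A\gg2M_t$ we insert Eq.~\eqref{Phigh} with $\ell=L-i\pi$ and $L=\ln(M_A^2/M_t^2)$. The terms proportional to $M_A^2$ cancel, and
\begin{equation}
\boxed{\begin{aligned}
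\Delta M_H^2=-24\,\xi^2x_tM_t^2\Big[&L-2+\big(-2L^2+4L+23.21\big)a\\
&+\big(\tfrac{23}6L^3-\tfrac{275}{12}L^2-104.4\,L+261.9\big)a^2\Big],
\end{aligned}}
\label{resultH}
\end{equation}
up to terms of relative order $M_t^2/M_A^2$. For $M_A=1$~TeV and much heavier superpartners, the three orders in the square bracket shift $M_H$ by
\begin{equation}
-1.70\,\xi^2\ {\rm GeV},\qquad -0.49\,\xi^2\ {\rm GeV},\qquad +0.29\,\xi^2\ {\rm GeV}.
\end{equation}
At this mass the three-loop term is more than half of the two-loop term. All three are suppressed at large $\tan\beta$ by the factor $\xi^2$.

\subsection{Checks}

Chiral symmetry requires $z^s-z^p\to0$ at large $p^2$, that is, $d=(2\delta_u-\Delta\rho)/(3x_t)$. The two sides come from different calculations. At three loops Table~\ref{tab} gives $-23.2084$ and Eq.~\eqref{diff} gives $-23.2079$, in agreement within the rounding of the table. Without the singlet row the table would give $-24.545$. This tests the normalization and the treatment of the singlet diagrams.

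Renormalization-group invariance requires the $\ell$-derivative of the square bracket in Eq.~\eqref{Phigh} to be $\bar m_t^4(Q)/M_t^4$ times a series in $\als(Q)$, where $Q^2=-p^2$. With the two-loop running of $\bar m_t$ and the one-loop running of $\als$, this reproduces the coefficients $23/3$ and $-275/6$.

The D-term part can be tested at one loop, where $\partial V_c/\partial m^2=3m^2[\ln(m^2/\mu_R^2)-1]/(16\pi^2)$ for each squark mass eigenstate. Expanding to order $m_t^2$, with $\lambda=\ln(m_Q^2/m_U^2)$ and $w=m_Q^2-m_U^2$, we get
\begin{align}
s_3&=\frac3{32\pi^2}\Big[\ln\frac{m_Q^2}{\mu_R^2}+X_t^2\Big(\frac1w-\frac{m_U^2\lambda}{w^2}\Big)\Big],\nonumber\\
s_Q&=\frac1{8\pi^2}\Big[\lambda+X_t^2\Big(\frac2w-\frac{(m_Q^2+m_U^2)\lambda}{w^2}\Big)\Big].
\label{oneloop}
\end{align}
Inserted in Eq.~\eqref{Mhh}, these reproduce the one-loop stop threshold corrections to the quartic Higgs coupling that are linear in $\cos2\beta$~\cite{BGSS}. As required by (iii), $s_Q$ vanishes for $m_Q=m_U$.

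\section{Conclusions}

We have extended the momentum-dependent QCD corrections to the CP-even MSSM Higgs masses beyond two loops. For the light boson, Eq.~\eqref{master} combines them with all other terms of \ord{M_Z^2\alt\als^n} into finite quantities, to all orders in $\als$. The D-term that determines $M_h$ also splits the slepton doublet. When this splitting is the input, heavy squarks and gluinos affect the sum only through the known gaugeless mixing term and one vacuum quantity, which vanishes for left--right symmetric soft masses. The resulting three-loop correction is about $-20$~MeV, comparable to the accuracy expected at an $e^+e^-$ collider. For the heavy boson, Eq.~\eqref{heavyH} supplies the momentum dependence that was missing from the \ord{\alt\als^2} prediction.

The explicit three-loop results hold at leading power in $1/M_S$, so they do not describe the stop thresholds in $M_H$. The result for $M_h$ is complete as a relation between observables. Using it with the \DRbar\ value of $\tan\beta$ requires the constant $k_2$ of the Appendix, which we have not determined. The three-loop terms of order $M_Z^4$ and those with higher powers of $\alt$ are separate problems.

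\appendix
\section*{Appendix: Renormalization and the \DRbar\ value of $\tan\beta$}

After renormalization of the coloured sector, the remaining divergences of $\Gamma_c$ are local in the background fields. Those in the two-derivative Higgs terms are removed by one field counterterm $\delta Z_i$ for each doublet. These counterterms shift $z_W$, $z_Z$ and $z_{hh}$ by the common amount $\cos^2\beta\,\delta Z_1+\sin^2\beta\,\delta Z_2$. They shift $z_{HH}$ and $z_{AA}$ by $\sin^2\beta\,\delta Z_1+\cos^2\beta\,\delta Z_2$. Thus $\Delta\rho$, $\delta$ and $\Delta M_H^2$ are finite and independent of the finite parts of $\delta Z_i$.

The squark bilinears in Eq.~\eqref{sigma} are the lowest components of conserved current multiplets. They need no multiplicative renormalization in a supersymmetric scheme. By dimensional analysis and gauge invariance, the additive divergence of $\sigma_3$ is proportional to $m_t^2$, and it is annihilated by $\theta-1$. The corresponding term in $\sigma_Q$ is proportional to the electric charge of $\mathcal H_2^0$ and vanishes. The divergence of $\sigma_Q$ is therefore independent of $m_t$, and it is annihilated by $\theta$. Since $\Delta_0$ is the usual finite gaugeless result, every term of Eq.~\eqref{master} is finite.

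For heavy squarks and gluino, Eqs.~\eqref{C} and \eqref{EFT} relate $C$ to the \DRbar\ angle by
\begin{equation}
C=\cos2\beta(\mu_R)\big[1-z^s(0)-2\delta_u\big]
+\bar x_t\big(k_0+k_1\bar a+k_2\bar a^2+\dots\big).
\label{conv}
\end{equation}
Here $\bar x_t$ and $\bar a$ are formed with the \MSbar\ mass and coupling at the scale $\mu_R$. The \MSbar-subtracted quantity $z^s(0)$ is given through three loops by the finite part of Eq.~(2) of Ref.~\cite{KS}; its first term is $6\bar x_t[\ln(\mu_R^2/\bar m_t^2)-\frac23]$. The $k_n$ come from $s_3$ and $Z_{\Phi\Phi}$ and are independent of $m_t$. For $\mu_R\sim M_S$, all logarithms of $M_S/M_t$ through three loops are therefore contained in the known first term of Eq.~\eqref{conv}.

For $m_Q=m_U=M_S$, Eq.~\eqref{oneloop} and the one-loop value $Z_{\Phi\Phi}=\bar x_tX_t^2/M_S^2$ give
\begin{equation}
k_0=6\ln\frac{M_S^2}{\mu_R^2}+(3-\cos2\beta)\frac{X_t^2}{M_S^2}.
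\end{equation}
With the one-loop running $d\cos2\beta/d\ln\mu_R^2=6\bar x_t(1+\cos2\beta)$, Eq.~\eqref{conv} is independent of $\mu_R$, as it must be. The coefficient $k_1$ is implicit in the two-loop threshold corrections of Ref.~\cite{BDPS}. The coefficient $k_2$ requires $Z_{\Phi\Phi}$ at three loops. It does not enter Eqs.~\eqref{resulth} and \eqref{resultH}.

\end{document}
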